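\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[subsubsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
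\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Homotopy invariance and cancellation]{A short proof of homotopy invariance and cancellation for cohomological correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42, 19E15}
\keywords{Correspondences, strict homotopy invariance, cancellation}

\begin{abstract}
We give a short proof that the cohomological correspondence categories of Druzhinin and Kolderup satisfy strict homotopy invariance and cancellation. The main tool is a Mayer--Vietoris theorem on the relative affine line, obtained from explicit homotopies. The proof needs no semilocal moving lemma, purity theorem or Gersten resolution, and it works over every field.
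\end{abstract}

\maketitle

\section{Introduction}

Two theorems of Voevodsky make it possible to compute in the derived category of motives. The first says that homotopy invariance of a presheaf with transfers is inherited by its Nisnevich cohomology \cite{Voe00}. The second says that a factor $\G^{\wedge1}$ can be cancelled from the source and the target of a correspondence \cite{Voe10}. Both have since been carried over to other kinds of transfers, among them framed and Milnor--Witt transfers.

Building on a construction of Calmès and Fasel \cite{CF}, Druzhinin and Kolderup \cite{DK} attach a category of correspondences $\Cor^A_k$ to every good cohomology theory $A^*$, and prove the two theorems for all these categories at once. Chow groups, Chow--Witt groups and the theories defined by $\mathrm{MSL}$-algebras are examples. This note gives a simpler proof of their result.

\begin{maintheorem}
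Let $k$ be a field and $A^*$ a good cohomology theory over $k$.
\begin{enumerate}
\item If $\scrF$ is a homotopy invariant presheaf with $A$-transfers, then
\[
\rmH^n_\Nis(X,\scrF_\Nis)\longrightarrow\rmH^n_\Nis(X\times\A^1,\scrF_\Nis)
\]
is bijective for all $X\in\Sm_k$ and $n\ge0$.
\item For all $X,Y\in\Sm_k$, smashing with $\G^{\wedge1}$ is a quasi-isomorphism
\[
\Cor^A_k(\Delta^\bullet\times X,Y)\longrightarrow
\Cor^A_k((\Delta^\bullet\times X)\wedge\G^{\wedge1},Y\wedge\G^{\wedge1}).
\]
\end{enumerate}
\end{maintheorem}

Part (1) is proved in \cite[\S10.2]{DK} for $k$ infinite, perfect and of characteristic different from $2$. Part (2) is proved in \cite[\S9]{DK}.

The main simplification concerns (1), which we prove by induction on $n$. A Mayer--Vietoris theorem for $\rmH^{n-1}$ shows that a class in $\rmH^n(\A^1_S)$ comes from $S$ if it vanishes outside a closed subset finite over $S$. By elementary geometry, a counterexample to (1) yields one on $X=\A^1_S$, supported on $Z\times\A^1$ with $Z$ finite over $S$. This support is not finite over $X$. But $\A^1_S\times\A^1$ is an affine line in two ways, and the support \emph{is} finite over the other base, $S\times\A^1$. This observation closes the induction.

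\subsection{Outline}
Section \ref{sec:cor} recalls $\Cor^A_k$ and attaches correspondences to functions on curves. Section \ref{sec:mv} proves the Mayer--Vietoris theorem. Parts (2) and (1) follow in Sections \ref{sec:cancel} and \ref{sec:shi}, which are independent of each other. Appendix \ref{sec:app} proves the three geometric lemmas that we need.

From \cite{DK} we take only the construction of the category, without which the theorem cannot be stated. The other inputs are textbook algebraic geometry, the prism homotopy \cite[Lemma 2.18]{MVW}, and the facts on the Nisnevich topology listed in \ref{par:nis}.

\subsection{Relationship to other works}
The proof of (1) in \cite{DK} rests on four injectivity and excision theorems, two of which use a construction of compactified relative curves from \cite{Dru17}. For the deduction of (1) from these it refers to \cite{GP,Dru17}, where one studies contractions and cohomology with support in smooth divisors, and uses generic smoothness. Bachmann's account for framed transfers over perfect fields (\cite{Bac}, see also \cite[\S5]{BE}) also passes through semilocal injectivity and a moving lemma. Here Theorem \ref{thm:mv} replaces the four theorems, and \S\ref{ssec:ind} is the whole deduction.

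Imperfect fields are treated after inverting the characteristic by Suslin \cite{Sus} and Garkusha \cite{Gar}. The integral statement for framed transfers is the subject of Druzhinin's preprint \cite{Dru21}, so we claim no priority for that generality. That work treats separately the cohomology with finite supports over a henselian base and the cohomology at infinity, the latter by a theory of compactified homotopies. Our Lemma \ref{lem:const} is close to the first part. Exchanging the two affine lines makes the second part unnecessary.

Several of our ingredients have earlier sources. Construction \ref{con:div} is that of \cite[\S3]{DK}. Mayer--Vietoris sequences for relative curves go back to Voevodsky (see \cite[Lectures 21 and 22]{MVW}), and linear homotopies between functions with prescribed values are used throughout \cite{GP,Dru17,DK}. The deformation of an étale neighborhood in Section \ref{sec:mv} is adapted from \cite[\S8]{DK}. Lemma \ref{lem:tight} uses the classical argument for contracting components of curves \cite[\S6.7]{BLR}. Lemma \ref{lem:pres} is the easy generic case of Gabber's presentation lemma, and we use it to transport a class to an affine line as in \cite{CHK}.

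For (2) the strategy remains Voevodsky's \cite{Voe10} (see \cite{Bac20} for an abstract form), and the homotopy in Lemma \ref{lem:twist} is the one in \cite[\S9]{DK}. The saving there is modest: we cut with one divisor instead of two. We include the formal steps for which \cite{DK} refers to \cite{Voe10}.

\subsection{Conventions and notation}
The field $k$ is arbitrary, $\pt=\Spec k$, and $\Sm_k$ consists of the smooth separated $k$-schemes of finite type. Constructions involving dimensions are made one component at a time. For $f\colon X\to Y$ in $\Sm_k$ we put $\omega_f=\omega_X\otimes f^*\omega_Y^{-1}$. The zero locus of a function $f$ is $Z(f)$, and $\lambda$ is always a homotopy parameter. An \emph{étale neighborhood} of a closed subscheme $Z\subseteq Y$ is an étale map $V\to Y$ with $V\times_YZ\cong Z$; we then regard $Z$ as a subscheme of $V$ too. An étale neighborhood of a point is an étale map together with a lift of that point.

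\section{Cohomological correspondences}\label{sec:cor}

\subsection{The category}
A good cohomology theory \cite[\S2]{DK} assigns a graded abelian group $A^*_Z(X,\scrL)$ to a scheme $X\in\Sm_k$, a closed subset $Z$ and a line bundle $\scrL$. It is contravariant in $X$, and all its operations are understood to be compatible with enlarging $Z$ and with isomorphisms of $\scrL$. The axioms provide:
\begin{itemize}
\item localization sequences, and \emph{excision}: pullback to an étale neighborhood of $Z$ is bijective;
\item natural products, which are associative, unital and $\ip{-1}$-graded commutative;
\item functorial pushforwards $f_*\colon A^n_Z(X,\omega_f\otimes f^*\scrL)\to A^{n-d}_{f(Z)}(Y,\scrL)$ for $f\colon X\to Y$ of relative dimension $d$ and finite on $Z$, satisfying the projection formula;
\item \emph{base change} $\phi^*f_*=f'_*\phi'^*$ for transversal Cartesian squares in $\Sm_k$ in which $f$ is a closed immersion or $\phi$ is smooth and surjective.
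\end{itemize}
By the first item $A^*$ turns disjoint unions into direct sums. Excision for $(X\setminus Z_2)\amalg(X\setminus Z_1)\to X$ then gives $A^*_{Z_1\amalg Z_2}=A^*_{Z_1}\oplus A^*_{Z_2}$.

\subsubsection{}
A closed subset $T\subseteq X\times Y$ is \emph{admissible} if each of its irreducible components is finite and surjective over a component of $X$. The category $\Cor=\Cor^A_k$ has the objects of $\Sm_k$, and
\[
\Cor(X,Y)=\varinjlim_{T\text{ admissible}}A^{\dim Y}_T(X\times Y,\omega_Y),\qquad
\beta\circ\alpha=(p_{XW})_*(p_{XY}^*\alpha\smile p_{YW}^*\beta)
\]
for $\alpha\in\Cor(X,Y)$ and $\beta\in\Cor(Y,W)$. It is additive, and the external product $\otimes$ makes it symmetric monoidal. A morphism of schemes is viewed as a correspondence by pushing $1$ forward along its graph. For morphisms $f$ and $g$, base change and the projection formula give
\begin{equation}\label{eq:graph}
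\alpha\circ f=(f\times\id)^*\alpha,\qquad g\circ\alpha=(\id\times g)_*\alpha.
\end{equation}

We write $\alpha\sim\beta$ if $\alpha-\beta=H\circ i_0-H\circ i_1$ for some $H\in\Cor(\A^1\times X,Y)$, where $i_0,i_1$ are the sections at $0$ and $1$. This relation respects sums, composition and $\otimes$. A \emph{presheaf with $A$-transfers} is an additive presheaf $\scrF$ of abelian groups on $\Cor$. It is \emph{homotopy invariant} if $\scrF(X)\cong\scrF(X\times\A^1)$ for all $X$, or equivalently if $\alpha\sim\beta$ implies $\alpha^*=\beta^*$. An example is $\Cor(-,Y)/{\sim}$.

\begin{lemma}\label{lem:etale}
Let $\pi\colon X'\to X$ be an étale map in $\Sm_k$ that carries a reduced closed subscheme $T'$ isomorphically onto a closed subscheme $T$. Then $\pi_*\colon A^n_{T'}(X',\pi^*\scrL)\to A^n_T(X,\scrL)$ is bijective for $n\ge0$. If $\pi^{-1}(T)=T'$, its inverse is $\pi^*$.
\end{lemma}

\begin{proof}
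Suppose that $\pi^{-1}(T)=T'$, so that $\pi^*$ is bijective. If $\pi$ is an open and closed immersion, base change gives $\pi^*\pi_*=\id$. If $\pi$ is surjective, apply this to the diagonal $\delta$ of $X'\times_XX'$, which contains $\pr_2^{-1}(T')$. We get
\[
\pi^*\pi_*=\pr_{1*}\pr_2^*=\pr_{1*}\delta_*\delta^*\pr_2^*=\id.
\]
The factorization $X'\to X'\amalg(X\setminus T)\to X$ reduces any $\pi$ to these two cases. In general $\pi^{-1}(T)=T'\amalg T''$, and we apply the above to the maps from $X'\setminus T''$ to $X'$ and to $X$.
\end{proof}

\subsection{Correspondences defined by functions}
For a unit $u$ on $T\in\Sm_k$, let $\ip u\in A^0(T)$ be the pullback of $1$ along the automorphism $u$ of $\calO_T$. Naturality of products gives $\ip{uv}=\ip u\ip v$, and $\ip1=1$. The ring $A^0(T)$ acts on $\Cor(T,Y)$ by cup product, compatibly with \eqref{eq:graph} and hence with $\sim$. Elements of $A^0(\pt)=\Cor(\pt,\pt)$ act through $\otimes$, so they commute with composition.

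For a function $f\colon C\to\A^1$ on a smooth scheme, put $[f]=f^*(i_{0*}1)\in A^1_{Z(f)}(C)$. Here the coordinate trivializes the normal bundle of $i_0\colon\pt\to\A^1$.

\begin{construction}\label{con:div}
By a \emph{curve} over $T\in\Sm_k$ we mean a scheme $C\in\Sm_k$ with an étale map to $\A^1_T$. Its coordinate $y$ gives a trivialization $dy$ of $\omega_{C/T}$. Let $f\in\calO(C)$, and let $R$ be an open and closed part of $Z(f)$ that is finite over $T$. Every component of $R$ has dimension at least $\dim T$, so $R$ becomes admissible under the closed immersion $\iota\colon C\to T\times C$. Writing $[f]_R$ for the component of $[f]$ supported on $R$, we set
\[
\Div(f)_R=\iota_*[f]_R\in\Cor(T,C).
\]
We omit $R$ when $R=Z(f)$.
\end{construction}

\begin{lemma}\label{lem:div}
These correspondences have the following properties.
\begin{enumerate}
\item[(a)] They are additive in $R$. If $j\colon C'\to C$ is an open subscheme containing $R$, then $\Div(f)_R=j\circ\Div(f|_{C'})_R$.
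\item[(b)] Let $(C',f',R')$ be the base change of $(C,f,R)$ along $g\colon T'\to T$, with projection $g'\colon C'\to C$. Then $\Div(f)_R\circ g=g'\circ\Div(f')_{R'}$.
\item[(c)] If $R$ is the image of a section $\sigma$ and $u=\sigma^*(\partial f/\partial y)$ is a unit, then $\Div(f)_R=\sigma\cdot\ip u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:graph} and Lemma \ref{lem:etale}. For (b), the pullback of $\iota$ along $g\times\id_C$ is $(\id\times g')\circ\iota'\colon C'\to T'\times C$. The square is transversal because $C$ is smooth over $T$, so base change and \eqref{eq:graph} apply. For (c), shrink $C$ so that $Z(f)=R$. Then $f$ is transversal to $0$, and base change gives $[f]=\sigma_*1$ when the normal bundle is trivialized by $df=u\,dy$. With the trivialization $dy$ this reads $[f]=\sigma_*\ip u$. Since $\iota\sigma$ is the graph of $\sigma$, the projection formula finishes the proof.
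\end{proof}

By (b), we have $\Div(f_0)\sim\Div(f_1)$ whenever the zero locus of $(1-\lambda)f_0+\lambda f_1$ is finite over $\A^1\times T$. We call this the \emph{linear homotopy}.

\section{Mayer--Vietoris on the relative affine line}\label{sec:mv}

Fix a connected affine $S\in\Sm_k$ and a monic polynomial $p$ of positive degree over $\calO(S)$. Put $L=\A^1_S$ and $Z=Z(p)\subseteq L$. For any $L$-scheme $T$, let $j\colon T^\circ\to T$ be the locus where $p$ is invertible.

We call an affine étale neighborhood $\pi\colon V\to L$ of $Z$ \emph{tight} if some function $h$ on $V$ vanishes on $Z$ and defines a finite $S$-morphism $V\to\A^1_S$. For instance $L$ is tight, with $h=p$. By Lemma \ref{lem:tight}, every affine étale neighborhood contains a tight one.

\begin{theorem}\label{thm:mv}
Let $V$ be tight and let $\scrF$ be a homotopy invariant presheaf with $A$-transfers. Then $j^*\colon\scrF(V)\to\scrF(V^\circ)$ is injective, and the following sequence is exact:
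\[
0\to\scrF(L)\to\scrF(L^\circ)\oplus\scrF(V)\xrightarrow{\pi^*-j^*}\scrF(V^\circ)\to0.
\]
\end{theorem}

\subsubsection{}\label{par:D}
Let $T\in\Sm_k$ be an affine $L$-scheme, and consider the curve $T\times_SV$ over $T$. We write $x$ and $y$ for the coordinate of $L$ pulled back from the first and the second factor. We write $h_2$ for $h$ pulled back from the second factor and, when $T=V$, $h_1$ for $h$ pulled back from the first. Lemma \ref{lem:fin} gives:
\begin{itemize}
\item[$(*)$] For a fixed function $b$ on $T\times_SV$ and every monic polynomial $q$ over $\calO(T)$ of large enough degree, $Z(q(h_2)+b)$ is finite over $T$.
\end{itemize}
If $Z(f)$ is finite over $T$, put $D(f)=\pr_V\circ\Div(f)\in\Cor(T,V)$. Call $f$ \emph{adapted} if it equals $y-x$ on $T\times_SZ$. In that case the zeros of $f$ over $T^\circ$ lie in $T^\circ\times_SV^\circ$. Restricting $f$ to this curve gives $D^\circ(f)\in\Cor(T^\circ,V^\circ)$, and by Lemma \ref{lem:div}
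\begin{equation}\label{eq:D}
j\circ D^\circ(f)=D(f)\circ j.
\end{equation}
A linear homotopy between adapted functions is adapted, so it gives a homotopy for $D^\circ$ as well.

\begin{lemma}\label{lem:g}
Let $N\ge3$ be such that the adapted function
\[
g_N=h_2^{N-2}(h_2-h_1)^2+y-x
\]
on $V\times_SV$ has zero locus finite over the first factor. Then there is $r\in\Cor(V,V^\circ)$ with
\[
D(g_N)=\id_V+j\circ r,\qquad D^\circ(g_N)=\id_{V^\circ}+r\circ j.
\]
\end{lemma}

\begin{proof}
On the diagonal $\Delta$ we have $g_N=0$ and $\partial g_N/\partial y=1$. So $Z(g_N)\to V$ is étale along the section $\Delta$, and $Z(g_N)=\Delta\amalg R$. The zeros of $g_N$ in $V\times_SZ$ form $V\times_LZ=Z$, which lies in $\Delta$. Hence $R\subseteq V\times_SV^\circ$. Take $r=\pr_{V^\circ}\circ\Div(g_N|_{V\times_SV^\circ})_R$ and apply Lemma \ref{lem:div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mv}]
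In each step $N$ is large enough for $(*)$ to apply.

\emph{Injectivity.} The linear homotopy gives $\id_V+jr\sim D(h_2^N+1)$. The function $h_2^N+1$ has no zeros on $V\times_SZ$, so the right side factors through $j$. Thus $\id_V\sim jr'$ for some $r'$, and $j^*$ is injective. The case $V=L$ gives exactness at $\scrF(L)$.

\emph{Surjectivity.} Let $\mu=D^\circ(h_2^N+y-x)\in\Cor(L^\circ,V^\circ)$, formed with $T=L$. The linear homotopy on $V\times_SV$ from this function to $g_N$ gives $\mu\pi\sim\id_{V^\circ}+rj$. Hence every $a\in\scrF(V^\circ)$ equals $\pi^*\mu^*a-j^*r^*a$.

\emph{Exactness in the middle.} Let $a\in\scrF(L^\circ)$, and suppose that $\pi^*a$ extends to $V$. By injectivity it suffices to extend $a$ to $L$.

We first deform $V$ to $L$. Choose generators $w_1,\dots,w_m$ of the $\calO(L)$-algebra $\calO(V)$. After subtracting elements of $\calO(L)$ they vanish on $Z$, so $w_i=pQ_i(w)$ for some polynomials $Q_i$ over $\calO(L)$. Define $\calV\subseteq\A^1\times L\times\A^m$ by
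\[
w_i=\lambda pQ_i(w)\quad(1\le i\le m),\qquad \det(1-\lambda p\,\partial Q/\partial w)\ne0.
\]
This is an affine étale neighborhood of $\A^1\times Z$ in $\A^1\times L$. Its fiber $\calV_0$ at $\lambda=0$ is $L$. The closed subscheme $V\cap\calV_1$ of $\calV_1$ contains $Z$, and it is also open because both schemes are étale over $L$. Its complement lies over $L^\circ$. Therefore the pullback of $a$ to $\calV_1^\circ$ extends to $\calV_1$.

Lemma \ref{lem:tight}, applied over $\A^1\times S$, gives $l\ge1$ and a function $u\equiv1\pmod p$ on $\calV$ such that $h=p^l/u$ makes $\calW=\{u\ne0\}$ tight. On the curve $L\times_S\calW$ over $\A^1\times L$ consider
\[
f=p(y)^{lN}+u^N(y-x)=u^N(h_2^N+y-x).
\]
It is adapted, and its zero locus is finite by $(*)$. Composing $D^\circ(f)$ with $\calW^\circ\to L^\circ$ gives a homotopy between two elements $\gamma_0,\gamma_1\in\Cor(L^\circ,L^\circ)$. Here $\gamma_i$ is $D^\circ(f_i)$ followed by $\calW_i^\circ\to L^\circ$, the subscript denoting the fiber at $\lambda=i$. Since the pullback of $a$ extends to $\calW_1$, equation \eqref{eq:D} shows that $\gamma_1^*a$ extends to $L$.

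At $\lambda=0$ the function $u_0$ is a polynomial in $y$. The finite map $p^l/u_0$ must have a pole at $y=\infty$ over the function field of $S$, so $\deg u_0<l\deg p$. Thus $f_0$ is a monic polynomial in $y$ of degree $lN\deg p$. It has no zeros where $u_0=0$, so by Lemma \ref{lem:div}(a) we may compute $\gamma_0$ as $D^\circ(f_0)$ for the neighborhood $L$ itself. The function $g_{lN}$ attached to $L$ and $h=p$ is monic of the same degree. The linear homotopy between the two gives $\gamma_0\sim\id_{L^\circ}+rj$ with $r\in\Cor(L,L^\circ)$. Hence $a=\gamma_1^*a-j^*r^*a$ extends to $L$.
\end{proof}

\section{The cancellation theorem}\label{sec:cancel}

Let $c\colon\G\to\G$ be the constant map with value $1$, and let $e=\id-c\in\Cor(\G,\G)$. The object $X\wedge\G^{\wedge1}$ is the summand of $X\times\G$ defined by the idempotent $\id\otimes e$. Write $C(X,Y)$ for the complex $\Cor(\Delta^\bullet\times X,Y)$, where $\Delta^\bullet$ is the cosimplicial scheme of algebraic simplices. Write $C^\wedge(X,Y)$ for the direct summand of $C(X\times\G,Y\times\G)$ on which composition with $\id\otimes e$ on either side is the identity. Part (2) of the Main Theorem reads as follows.

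\begin{theorem}\label{thm:cancel}
The map $C(X,Y)\to C^\wedge(X,Y)$, $\beta\mapsto\beta\otimes e$, is a quasi-isomorphism.
\end{theorem}

The proof needs a computation of the symmetry of $\G^{\wedge2}$ and a partial trace.

\begin{lemma}\label{lem:twist}
Let $\tau$ exchange the factors of $\G^2$, and put $E=e\otimes e$ and $\epsilon=-\ip{-1}$. Then $\tau E=E\tau\sim\epsilon E$.
\end{lemma}

\begin{proof}
Let $x_1,x_2$ be the coordinates of $T=\G^2$. On the curve $T\times\G$ take
\[
f_0=(y-x_1)(y-x_2),\qquad f_1=(y-1)(y-x_1x_2),
\]
and let $m=(y,x_1x_2/y)\colon T\times\G\to\G^2$. The linear homotopy is monic with invertible constant term, so $Em\Div(f_0)\sim Em\Div(f_1)$. Let $j$ be the inclusion of the open subset of $T$ where $p=(x_2-x_1)(x_2-x_1^{-1})$ is invertible. There both polynomials have simple roots, and Lemma \ref{lem:div} applies. The roots of $f_1$ contribute nothing, since $E$ kills any morphism with one coordinate equal to $1$. We obtain
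\[
Ej\cdot\ip{x_1-x_2}+E\tau j\cdot\ip{x_2-x_1}\sim0,
\]
so $E\tau j\sim\epsilon Ej$. Now view $T$ as an open subset of the affine line over its first factor. It is a tight neighborhood of $Z(p)$, with $h=p/x_2=x_2+x_2^{-1}-x_1-x_1^{-1}$. The injectivity in Theorem \ref{thm:mv}, for $\Cor(-,\G^2)/{\sim}$, lets us cancel $j$.
\end{proof}

\begin{construction}
Let $\alpha\in\Cor(X\times\G,Y\times\G)$ be represented by a class with support $T$. Let $t$ and $s$ be the coordinates on the source and target copies of $\G$. Apply Lemma \ref{lem:fin} to $(t,s)$ and to $(t^{-1},s^{-1})$ over a finite affine cover of $X$. It shows that $T\cap Z(s-t^n)$ is finite over $X$ for $n\gg0$, and this set is then admissible by dimension. Using the trivialization $dt$, we regard $\alpha\smile[s-t^n]$ as an element of $\Cor(X,Y\times\G^2)$, and set
\[
\rho_n(\alpha)=\pr_Y\circ(\alpha\smile[s-t^n])\in\Cor(X,Y).
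\]
Two representatives of $\alpha$ agree on a larger support, so they give the same result for $n\gg0$. Each identity involving $\rho_n$ below holds for all large $n$, and we use finitely many at a time.
\end{construction}

\begin{lemma}\label{lem:rho}
The operation $\rho_n$ is additive. For morphisms $f,g$ and a correspondence $\beta$,
\[
\rho_n\bigl((g\times\id)\alpha(f\times\id)\bigr)=g\rho_n(\alpha)f,\qquad
\rho_n(\beta\otimes\alpha)=\beta\otimes\rho_n(\alpha),\qquad
\rho_n(e)\sim-\id_\pt.
\]
\end{lemma}

\begin{proof}
Additivity is clear. The first formula follows from \eqref{eq:graph}, naturality of products and the projection formula. The second follows from associativity of products.

For a morphism $\phi\colon\G\to\G$, the projection formula gives $\rho_n(\phi)=\pr\circ\Div(\phi(t)-t^n)$, computed on $\G$, where $\pr$ is the map to $\pt$. Passing to $\A^1$ adds no zero of $1-t^n$, and adds one zero of $t-t^n$, with derivative $1$. So by Lemma \ref{lem:div}, computing on $\A^1$,
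\[
\rho_n(e)=\pr\circ\Div(t-t^n)-\id_\pt-\pr\circ\Div(1-t^n).
\]
The linear homotopy cancels the outer terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
The maps $i_0^*,i_1^*\colon C(\A^1\times X,Y)\to C(X,Y)$ are chain homotopic \cite[Lemma 2.18]{MVW}. Hence composing or tensoring with homotopic correspondences gives the same map on homology. By Lemma \ref{lem:rho}, $\rho_n$ commutes with the differential. So for $n\gg0$ it takes a given cycle to a cycle and a given boundary to a boundary.

If $\beta$ is a cycle and $\beta\otimes e$ is a boundary, then so is $\rho_n(\beta\otimes e)=\beta\otimes\rho_n(e)$, which is homologous to $-\beta$. This proves injectivity on homology.

Let $\alpha$ be a cycle of $C^\wedge(X,Y)$, and put $\alpha'=(\id\otimes\tau)(\alpha\otimes e)(\id\otimes\tau)$. Composition with $\id\otimes E$ on either side fixes $\alpha\otimes e$, and $\epsilon^2=1$. So $\alpha'$ is homologous to $\alpha\otimes e$ by Lemma \ref{lem:twist}. On the other hand, $\alpha'$ is obtained from $e\otimes\alpha$ by permutations of the source and target factors that fix the last copy of $\G$. Lemma \ref{lem:rho} therefore gives
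\[
\rho_n(\alpha')=\rho_n(\alpha)\otimes e,\qquad \rho_n(\alpha\otimes e)=\alpha\otimes\rho_n(e).
\]
Thus $\rho_n(\alpha)\otimes e$ is homologous to $-\alpha$ in $C(X\times\G,Y\times\G)$, and hence in its summand $C^\wedge(X,Y)$. This proves surjectivity.
\end{proof}

\section{Strict homotopy invariance}\label{sec:shi}

In this section we prove part (1) of the Main Theorem.

\subsubsection{}\label{par:nis}
An étale neighborhood $V\to Y$ of a closed subset $Z$ gives, for every abelian presheaf $\scrI$ on $\Sm_k$ with $\scrI(\varnothing)=0$, a complex
\begin{equation}\label{eq:square}
0\to\scrI(Y)\to\scrI(Y\setminus Z)\oplus\scrI(V)\to\scrI(V\setminus Z)\to0.
\end{equation}
We use the following standard facts \cite[\S3.1]{MV}. The presheaf $\scrI$ is a Nisnevich sheaf if and only if all these complexes are left exact. For a sheaf they extend to long exact Mayer--Vietoris sequences in cohomology. If they are all exact, then $\rmH^n_\Nis(Y,\scrI)=0$ for all $Y$ and $n>0$; this is the Brown--Gersten theorem \cite[\S3, Proposition 1.16]{MV} for $K(\scrI,n)$. Finally, exactness of sheaves can be tested on the henselizations $U=\Spec\calO^h_{X,x}$. The value of a presheaf on $U$ is the colimit over the étale neighborhoods of $x$.

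\subsection{Transfers on cohomology}

\begin{prop}\label{prop:tr}
If $\scrF$ is a presheaf with $A$-transfers, then the presheaves $\rmH^n_\Nis(-,\scrF_\Nis)$ admit $A$-transfers, in such a way that $\scrF\to\scrF_\Nis$ respects transfers.
\end{prop}

\begin{lemma}\label{lem:hens}
For $U$ and $V\to Y\supseteq Z$ as in \ref{par:nis}, the following sequence is exact:
\[
0\to\Cor(U,V\setminus Z)\to\Cor(U,Y\setminus Z)\oplus\Cor(U,V)\to\Cor(U,Y)\to0.
\]
\end{lemma}

\begin{proof}
Supports over $U$, and the decompositions and isomorphisms below, descend to an étale neighborhood of $x$. So we may argue with reduced admissible subsets $T\subseteq U\times Y$. Each is a finite disjoint union of henselian local schemes. Call $T$ \emph{centered} if its closed points lie over $Z$. A local $T$ that is not centered misses $U\times Z$. Hence
\[
\Cor(U,Y)=\Cor(U,Y\setminus Z)\oplus P(Y),
\]
where $P(Y)$ is the colimit over centered supports. The same holds for $V$, and it remains to show that $P(V)\to P(Y)$ is bijective.

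Being a union of henselian local schemes, a centered $T\subseteq U\times Y$ lifts uniquely to $U\times V$. Conversely, a centered $T'\subseteq U\times V$ is finite over its image in $U\times Y$. The fiber over each closed point of the image is one reduced point with the same residue field, so $T'$ is isomorphic to its image by Nakayama's lemma. Centered supports thus correspond bijectively, and Lemma \ref{lem:etale} identifies their cohomology groups.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tr}]
For each henselization $U$, embed $\scrF(U)$ in a divisible group $J_U$. Then
\[
\scrI^0(Y)=\prod_U\Hom(\Cor(U,Y),J_U)
\]
is a presheaf with $A$-transfers. By Lemma \ref{lem:hens} it makes every complex \eqref{eq:square} exact, so it is an acyclic sheaf. The map $\scrF\to\scrI^0$, $a\mapsto(\alpha\mapsto\alpha^*a)$, respects transfers. It is injective on the stalk at $U$, as one sees by evaluating on the canonical maps from $U$ to the neighborhoods of $x$. Repeat the construction with the presheaf cokernel, and so on. This yields a complex $\scrI^\bullet$ of presheaves with $A$-transfers that is an acyclic resolution of $\scrF_\Nis$. So $\rmH^n_\Nis(Y,\scrF_\Nis)=\rmH^n(\scrI^\bullet(Y))$ has transfers.
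\end{proof}

\subsection{The induction}\label{ssec:ind}

\begin{theorem}\label{thm:shi}
If $\scrF$ is a homotopy invariant presheaf with $A$-transfers, then $\rmH^n=\rmH^n_\Nis(-,\scrF_\Nis)$ is homotopy invariant for every $n\ge0$.
\end{theorem}

\subsubsection{}
The image of $\scrF$ in $\scrF_\Nis$ has transfers, is homotopy invariant, and has the same sheafification. So we may assume that $\scrF\subseteq\rmH^0$. The zero section gives a natural splitting
\[
\rmH^n(X\times\A^1)=\rmH^n(X)\oplus\scrK^n(X),\qquad \scrK^n(X)=\ker i_0^*.
\]
We call the classes in the first summand \emph{constant}. We must show that $\scrK^n=0$.

Fix $n\ge0$, and assume by induction that $\scrK^i=0$ for $i<n$. The Mayer--Vietoris sequences respect the splitting, and those for $\scrK^*$ now begin in degree $n$. Hence \emph{$\scrK^n$ is a Nisnevich sheaf}.

To treat all degrees together, call $a\in\rmH^n(X)$ \emph{elementary} if either $n>0$ and $a=0$, or $n=0$ and $a\in\scrF(X)$. Every class becomes elementary on an étale neighborhood of any given point. Elementary classes on $\A^1_S$ are constant.

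\begin{lemma}\label{lem:const}
Let $S\in\Sm_k$, and let $Z\subseteq L=\A^1_S$ be closed and finite over $S$. Under the induction hypothesis, every $a\in\rmH^n(L)$ that is elementary on $L\setminus Z$ is constant.
\end{lemma}

\begin{proof}
As $\scrK^n$ is a sheaf, we may fix $s\in S$ and freely replace $S$ by a connected affine étale neighborhood of $s$. Enlarging $Z$, we may assume that $Z=Z(p)$ as in Section \ref{sec:mv}.

Choose an affine étale $V\to L$ on which $a$ is elementary and to which the finitely many points of $Z$ over $s$ lift. These are the closed points of $Z\times_S\Spec\calO^h_{S,s}$, which is a disjoint union of henselian local schemes and therefore lifts to $V$. After replacing $S$, the scheme $Z$ itself lifts, so that $V\times_LZ=Z\amalg Z'$. Invert a function equal to $1$ on $Z$ and $0$ on $Z'$, and then apply Lemma \ref{lem:tight}. Now $V$ is a tight neighborhood of $Z$, and $a$ is elementary on both $L^\circ$ and $V$.

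If $n=0$, Theorem \ref{thm:mv} glues these two restrictions to an element of $\scrF(L)$, which equals $a$ because $\rmH^0$ is a sheaf. If $n>0$, then $a$ is in the image of the boundary map $\rmH^{n-1}(V^\circ)\to\rmH^n(L)$. The presheaf $\rmH^{n-1}$ has transfers by Proposition \ref{prop:tr} and is homotopy invariant by induction. The surjectivity in Theorem \ref{thm:mv} shows that the boundary map is zero. In both cases $a$ is elementary, hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shi}]
Let $X$ be connected and $a\in\scrK^n(X)$. Since $\scrK^n$ is a sheaf, there is a largest open subset $X\setminus Z$ on which $a$ vanishes.

The class $a$ is elementary on an étale neighborhood of the generic point of $X\times\A^1$, and hence on a dense open subset. The complement of this subset becomes finite over a dense open subset of $X$. There $a$ is constant by Lemma \ref{lem:const}, and thus zero. So $Z\ne X$.

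Suppose that $Z\ne\varnothing$. By Lemma \ref{lem:pres}, after replacing $X$ by an open subset that meets $Z$, we have an étale neighborhood $X\to\A^1_S$ of $Z$, with $Z\subseteq\A^1_S$ finite over $S$ and disjoint from the zero section. The sheaf property glues $a$ with the zero class on $\A^1_S\setminus Z$. We get a class
\[
\tilde a\in\scrK^n(\A^1_S)\subseteq\rmH^n(\A^1_S\times\A^1)
\]
that pulls back to $a$ and vanishes outside $Z\times\A^1$.

Now exchange the two lines: regard $\A^1_S\times\A^1$ as the affine line over $S\times\A^1$, with the coordinate of $\A^1_S$. The subset $Z\times\A^1$ is finite over this base. By Lemma \ref{lem:const}, $\tilde a$ is pulled back from $S\times\A^1$, so it is determined by its restriction to the zero section. That section misses $Z\times\A^1$. Hence $\tilde a=0$ and $a=0$, contradicting $Z\ne\varnothing$. Therefore $\scrK^n=0$.
\end{proof}

\appendix
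\section{Geometric ingredients}\label{sec:app}

The three lemmas below do not involve the theory $A^*$.

\begin{lemma}\label{lem:fin}
Let $B$ be an $R$-algebra and $t,b\in B$. Suppose that $b$ is integral over $R[t]$, or that $t$ is a unit and $b$ is integral over $R[t,t^{-1}]$. Then for every monic polynomial $q$ over $R$ of large enough degree, the image of $t$ in $B/(q(t)-b)$ is integral over $R$.
\end{lemma}

\begin{proof}
Substitute $q(t)$ for $b$ in an equation $b^m+c_1(t)b^{m-1}+\dots+c_m(t)=0$. If $\deg q$ is positive and exceeds every $\deg c_i$, the leading term is $t^{m\deg q}$. Multiplying by a power of $t$ clears any negative exponents.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $S$ be affine and noetherian, $p$ a monic polynomial over $\calO(S)$, and $V\to\A^1_S$ an affine étale neighborhood of $Z=Z(p)$. There are $l\ge1$ and $u\in\calO(V)$ with $u\equiv1\pmod p$ such that $p^l/u\colon\{u\ne0\}\to\A^1_S$ is finite.
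\end{lemma}

\begin{proof}
Embed $V$ as an open subscheme of any projective $S$-scheme $\ol V$, and let $\calI$ be the ideal sheaf of $\ol V\setminus V$. Being finite over $S$, the effective Cartier divisor $Z\subseteq V$ is closed in $\ol V$. We have exact sequences
\[
0\to\calI((l-1)Z)\to\calI(lZ)\xrightarrow{p^l}\calO_Z\to0.
\]
Since $Z$ is affine, the maps $\rmH^1(\ol V,\calI((l-1)Z))\to\rmH^1(\ol V,\calI(lZ))$ are surjective. These are noetherian $\calO(S)$-modules, so the maps are bijective for large $l$. For such an $l$ there is a section $\phi$ of $\calI(lZ)$ with image $1$ in $\calO_Z$. Put $u=p^l\phi|_V$.

The sections $1$ and $\phi$ of $\calO(lZ)$ have no common zero, so they define a proper map $1/\phi\colon\ol V\to\PP^1_S$. As $\phi$ vanishes outside $V$, the preimage of $\A^1_S$ is the affine scheme $\{u\ne0\}\subseteq V$. There the map is $p^l/u$. It is proper and affine, hence finite.
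\end{proof}

\begin{lemma}\label{lem:pres}
Let $X\in\Sm_k$ be connected, let $Z\subsetneq X$ be a reduced closed subscheme, and let $z$ be a generic point of $Z$. After shrinking $X$ around $z$, there are $S\in\Sm_k$, an étale map $\phi\colon X\to\A^1_S$ and a closed subscheme $Z'\subseteq\A^1_S$, finite over $S$ and disjoint from the zero section, such that $\phi^{-1}(Z')=Z$ and $Z\to Z'$ is an isomorphism.
\end{lemma}

\begin{proof}
Choose étale coordinates $x_1,\dots,x_d$ near $z$. The field $k(z)$ has transcendence degree less than $d$. After renumbering, it is therefore finite over $K=k(s)$, where $s$ is the image of $z$ under $q=(x_1,\dots,x_{d-1})\colon X\to S=\A^{d-1}$. Being separable over $K(x_d(z))$, it is generated by $x_d(z)$ and the separable closure of $K$ in $k(z)$. The primitive element theorem allows one inseparable generator, so $k(z)=K(y(z))$ for some $y\in\calO_{X,z}$ with $y(z)\ne0$.

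If $dy$ vanishes in the line $\Omega_{X/S}\otimes k(z)$, then $\Omega_{k(z)/K}=0$. That line is then spanned by $dm$ for some $m\in\mathfrak m_z$, and we replace $y$ by $y+m$. So we may assume that $\phi=(q,y)$ is étale at $z$. Let $Z'$ be the reduced closure of $\phi(z)$. Since $k(\phi(z))=k(z)$, we can shrink $X$ so that $\phi$ is étale, $\phi^{-1}(Z')=Z$, and $Z\to Z'$ is an open immersion.

Shrink $S$ around $s$ until the minimal polynomial of $y(z)$ over $K$ lifts to a monic polynomial over $\calO(S)$. The lift vanishes on $Z'$, so $Z'$ is finite over $S$, and its only point over $s$ is its generic point. The images of $Z'\setminus Z$ and $Z'\cap\{y=0\}$ are thus closed in $S$ and miss $s$. Remove them from $S$, and restrict $X$ and $Z'$ accordingly.
\end{proof}

\end{document}
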